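# The orbit method for the Baum–Connes conjecture without Kirillov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echterhoff, Li and Nest reduced the Baum–Connes conjecture for certain semidirect products $N\rtimes G$, with $N$ unipotent over a local function field, to the stabilizers of $G$ in $\widehat N$. We give a short proof from the standard permanence properties of the conjecture and textbook facts about C\*-algebras. It uses only that $N$ is an increasing union of compact open subgroups, so it also removes the restriction on the nilpotence length.

## 1. Introduction

All groups are locally compact and second countable, and all C\*-algebras are separable. Compact spaces need not be Hausdorff. A group $G$ *satisfies BC for* a $G$-algebra $A$ if the assembly map
$$\mu\colon K^{\mathrm{top}}_*(G;A)\longrightarrow K_*(A\rtimes_rG)$$
is bijective. For $\pi$ in the spectrum $\widehat A$, the stabilizer $G_\pi$ acts on $\mathcal K(H_\pi)$ by $\operatorname{Ad}u_g$, where $u_g$ is a unitary with $\pi(g\cdot a)=u_g\pi(a)u_g^*$ for all $a\in A$.

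**Theorem 1.** *Let $N$ be the union of an increasing sequence of compact open subgroups. Let an exact group $G$ act continuously on $N$ by automorphisms, with all orbits in $\widehat N$ locally closed. If $G_\pi$ satisfies BC for $\mathcal K(H_\pi)$ for every $\pi\in\widehat N$, then $N\rtimes G$ satisfies BC for $\mathbb C$.*

Lemma 6 will show that local closedness of the orbit makes $G_\pi$ closed and its action on $\mathcal K(H_\pi)$ continuous, so the hypothesis makes sense.

### What was known

The main theorem of Echterhoff, Li and Nest (the first theorem in the introduction of [ELN], proved there as Corollary 3.4) is the following case of Theorem 1. The field $k$ is local of characteristic $p>0$, the Lie algebra $\mathfrak n$ is finite-dimensional over $k$ and nilpotent of length less than $p$, and $N$ is the group of $k$-points of the unipotent group $\exp\mathfrak n$.

This is a special case because such an $N$ is a closed subgroup of a group of upper unitriangular matrices over $k$. The latter group is the union of its compact open subgroups
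$$\{(a_{ij}) : |a_{ij}|\le m^{j-i}\text{ for } i<j\},\qquad m=1,2,\dots$$

The method goes back to Chabert–Echterhoff [CE] and Chabert–Echterhoff–Nest [CEN]. I know of no proof of the theorem other than the one in [ELN]. Solleveld [S] announced the conjecture with coefficients for all linear algebraic groups over non-archimedean local fields, but has marked that proof as incomplete.

### What is new

We keep the outline of [CEN, ELN]: treat single orbits, then Hausdorff families of orbits, then exhaust the spectrum. The deep inputs to this outline are replaced by direct arguments.

| Needed for | Input in [ELN] | Here |
|---|---|---|
| Passing from orbits to families | Exact groups are amenable at infinity [BCL]; Higson's splitting argument [Hi]; Tu's theorem on amenable groupoids [T]; the continuous field argument of [CEN] | A finite clopen partition (Lemma 3) |
| Total disconnectedness of the families | The Kirillov homeomorphism in characteristic $p$ [Ho, EK] and its equivariance | Peter–Weyl (Section 5) |
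| The type I property, and Hausdorff families | Kirillov theory; Glimm's theorem on transformation groups [G] | Baire's theorem, applied to pure states (Section 4) |

The Higson–Kasparov theorem is not needed either. A reader willing to quote the type I property and Glimm's theorem, as [ELN] does, can skip Section 4.

The statement also becomes stronger. It covers all unipotent groups over non-archimedean local fields, and it has no type I hypothesis. (Whether all these groups are type I is listed as open in [CC].) We deduce it from a version with coefficients.

**Theorem 2.** *Let $G$ be exact and let $A$ be a $G$-algebra. Suppose that $\widehat A$ has a base of compact open sets and that all orbits in $\widehat A$ are locally closed. If $G_\pi$ satisfies BC for $\mathcal K(H_\pi)$ for every $\pi\in\widehat A$, then $G$ satisfies BC for $A$.*

Section 6, which is not needed for Theorems 1 and 2, also recovers the abstract orbit method [ELN, Theorem 2.3]. The applications in [ELN] to Levi decompositions and to particular groups consist in checking the hypotheses of Theorem 1. Those checks are unchanged and are not repeated here.

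## 2. Quoted results

Fix $G$. Write $K^{\mathrm{top}}(B)=K_*^{\mathrm{top}}(G;B)$ and $K^{\mathrm{an}}(B)=K_*(B\rtimes_rG)$. Call $B$ *good* if $G$ satisfies BC for $B$.

Given a continuous $G$-invariant map $\widehat B\to X$ and a locally closed set $S\subseteq X$, let $B_S$ be the subquotient of $B$ whose spectrum is the preimage of $S$. It is a $G$-algebra. It is an ideal if $S$ is open and a quotient if $S$ is closed. We call $B_x=B_{\{x\}}$ the *fibre* at $x$, and we call maps induced by quotient maps *restrictions*.

We use the following permanence properties. The first four are also used in [ELN].

**(P1)** If $G$ is exact, the functors $K^{\mathrm{top}}$ and $K^{\mathrm{an}}$ preserve finite direct sums and inductive limits of sequences, compatibly with $\mu$ [CE, Proposition 7.1; CEN, §2].

**(P2)** If $G$ is exact, an extension of $G$-algebras gives natural six-term exact sequences for both functors, intertwined by $\mu$ [CE, §4]. In particular, an extension of a good algebra by a good algebra is good.

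**(P3)** Let $H\le G$ be closed and let $\widehat B\to G/H$ be continuous and equivariant. Let $D$ be the quotient of $B$ lying over the coset $H$. Then $B\cong\operatorname{Ind}_H^GD$ [E], and $B$ is good if and only if $H$ satisfies BC for $D$ [CE, §2].

**(P4)** Let $G$ act on a group $N$. If $C_r^*(N)$ is good and $N\rtimes L$ satisfies BC for $\mathbb C$ for every compact subgroup $L\le G$, then $N\rtimes G$ satisfies BC for $\mathbb C$ [CEO, Theorem 2.1].

**(P5)** An increasing union of compact open subgroups satisfies BC for $\mathbb C$ [BMP, Theorem 1.1].

We also use two textbook facts about states. States always carry the weak\* topology, and $\omega_\xi$ denotes the vector state of a unit vector $\xi$.

**(S1)** The pure states of $B$ form a Polish space $P$. The GNS map $P\to\widehat B$ is continuous, open and onto, and pure states at norm distance less than $2$ have the same image [Pe, 3.13.4, 4.3.2, 4.3.3]. Consequently $\widehat B$ and $\widehat B/G$ are second countable Baire spaces.

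**(S2)** (Glimm's lemma on vector states.) If an irreducible algebra $D\subseteq\mathcal B(H)$ contains no nonzero compact operator, then every state of $D$ is a limit $\lim_i\omega_{\xi_i}$ with $(\xi_i)$ orthonormal [BO, Lemma 1.4.11].

Recall finally that $G$ acts jointly continuously on $\widehat B$ and on the state space of $B$.

## 3. Gluing over a totally disconnected space

In [CEN, ELN] the assembly map is first split, and one then shows that the complementary summand vanishes. The splitting is unnecessary, because injectivity and surjectivity can each be checked locally.

**Lemma 3.** *Let $G$ be exact, let $X$ be a compact metrizable space with a base of clopen sets, and let $\widehat B\to X$ be continuous and invariant. If every fibre $B_x$ is good, then $B$ is good.*

*Proof.* If $(U_n)$ is a decreasing base of clopen neighbourhoods of $x$, then $B_x=\varinjlim B_{U_n}$. By (P1), for either functor, every class over $x$ extends to a clopen neighbourhood of $x$. Likewise, a class that vanishes at $x$ vanishes on a clopen neighbourhood of $x$.

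Let $t\in K^{\mathrm{top}}(B)$ satisfy $\mu(t)=0$. Since the fibres are good, $t$ vanishes at every point, hence near every point.

Let $b\in K^{\mathrm{an}}(B)$ and $x\in X$. Extend the class $\mu^{-1}(b|_x)$ to a class $s$ near $x$. Then $b-\mu(s)$ vanishes at $x$, hence near $x$. So $b$ lies in the image of $\mu$ near every point.

A clopen cover of $X$ is refined by a finite clopen partition $X=\bigsqcup_i X_i$, and then $B=\bigoplus_iB_{X_i}$. By (P1), $t=0$ and $b$ lies in the image of $\mu$. ∎

## 4. Locally closed orbits

This section contains no K-theory. Its use of Baire's theorem follows ideas of Glimm [G] and Effros [Ef]. We work with pure states so as not to assume that the algebra is type I.

Let $B\ne0$ be a $G$-algebra with locally closed orbits in $\widehat B$. Let $q\colon P\to\widehat B/G$ be the natural map, which is continuous and open by (S1).

Choose compact sets $C_1\subseteq C_2\subseteq\cdots$ whose interiors cover $G$. Define a relation on the states of $B$ by
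$$R_n=\{(\varphi,\psi):\ \|g\varphi-\psi\|\le\tfrac14\text{ for some }g\in C_n\}.$$
It is closed, because $C_n$ is compact and closed norm balls are weak\* closed. By (S1), pure states related by $R_n$ have the same image under $q$. Call a set $S$ of states *$n$-small* if $S\times S\subseteq R_n$.

**Lemma 4.** *Every fibre of $q$ has a nonempty relatively open subset which is $n$-small for some $n$.*

*Proof.* The fibre over an orbit $G\pi$ is locally closed in $P$, so it is a Baire space. Let $(\varphi_m)$ be a norm dense sequence in the set of vector states of $\pi$. The fibre is covered by the countably many closed sets
$$\{\psi:\ \|g\varphi_m-\psi\|\le\tfrac18\text{ for some }g\in C_l\},\qquad m,l\ge1.$$
One of them therefore contains a nonempty open subset of the fibre. By the triangle inequality, it is $n$-small as soon as $C_lC_l^{-1}\subseteq C_n$. ∎

**Lemma 5.** *The space $\widehat B/G$ has a nonempty open Hausdorff subset.*

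*Proof.* Let $(W_j)$ be a countable base of $P$, and put
$$Y_{j,n}=\{y\in q(W_j):\ W_j\cap q^{-1}(y)\text{ is $n$-small}\}.$$
By Lemma 4 these sets cover $\widehat B/G$.

Suppose that $\varphi,\psi\in W_j$ and $(\varphi,\psi)\notin R_n$. Choose open neighbourhoods $W',W''\subseteq W_j$ of $\varphi,\psi$ with $W'\times W''$ disjoint from $R_n$. Then $q(W')$ and $q(W'')$ are open neighbourhoods of $q(\varphi)$ and $q(\psi)$, and
$$q(W')\cap q(W'')\cap Y_{j,n}=\emptyset .$$

We apply this twice. Over any point of $q(W_j)\setminus Y_{j,n}$ there is such a pair $\varphi,\psi$, so $Y_{j,n}$ is closed in the open set $q(W_j)$. Lifts to $W_j$ of two distinct points of $Y_{j,n}$ also form such a pair, so $Y_{j,n}$ is Hausdorff.

A locally closed set with empty interior is nowhere dense. Since $\widehat B/G$ is a Baire space, some $Y_{j,n}$ has nonempty interior. ∎

**Lemma 6.** *Suppose that $G$ acts transitively on $\widehat B$, and let $\pi\in\widehat B$. Then $\pi(B)=\mathcal K(H_\pi)$, the stabilizer $G_\pi$ is closed, and $G/G_\pi\to\widehat B$ is a homeomorphism.*

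*Proof.* *Step 1: $\pi(B)$ is simple.* Put $F=\overline{\{\pi\}}$, and let $C$ be a compact identity neighbourhood in $G$. The set $CF$ is closed, and countably many of its translates cover $\widehat B$. So it contains a nonempty open set. This open set meets $cF=\overline{\{c\pi\}}$ for some $c\in C$, and therefore contains $c\pi$. Thus $C^{-1}CF$ is a neighbourhood of $\pi$. Since $C$ was arbitrary,
$$VF\text{ is a neighbourhood of }\pi\text{ for every identity neighbourhood }V\subseteq G.\tag{$*$}$$

An irreducible representation of $\pi(B)$ is a point $g\pi\in F$. For such a point, $\pi\in\overline{\{g^{-1}\pi\}}$, so $g^{-1}\pi$ belongs to every neighbourhood of $\pi$. By $(*)$ it belongs to $\bigcap_VVF$, which equals $F$ because $F$ is closed. Hence $\pi\in\overline{\{g\pi\}}$, and so $\ker g\pi=\ker\pi$. Every irreducible representation of $\pi(B)$ is thus faithful, and $\pi(B)$ is simple.

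*Step 2: $\pi(B)=\mathcal K(H_\pi)$.* By Lemma 4 there are a convex open set $\Omega$ of states and an integer $n$ such that $\Omega\cap P$ is nonempty and $n$-small. Pick $\varphi\in\Omega\cap P$. Replacing $\pi$ by a translate, which does not change its image, we may assume that $\varphi$ is a vector state of $\pi$.

Suppose that $\pi(B)$ contains no nonzero compact operator. Applying (S2) to $\varphi$ gives orthonormal vectors $\xi,\eta\in H_\pi$ with $\omega_\xi,\omega_\eta\in\Omega$. Put $\omega=\frac12(\omega_\xi+\omega_\eta)\in\Omega$. Applying (S2) to $\omega$ shows that it is a limit of elements of $\Omega\cap P$. As $R_n$ is closed, $(\varphi,\omega)\in R_n$. So $\|\psi-\omega\|\le\frac14$ for some pure state $\psi=g\varphi$.

The support $s\in B^{**}$ of $\psi$ is a minimal projection, so its image in $\mathcal B(H_\pi)$ has rank at most one. Therefore $\omega(s)\le\frac12$, whereas $\psi(s)=1$. This is a contradiction.

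Hence $\pi(B)$ contains a nonzero compact operator. Being simple and irreducible, it equals $\mathcal K(H_\pi)$.

*Step 3.* The algebra $\mathcal K(H_\pi)$ has only one irreducible representation up to equivalence, so $F=\{\pi\}$. Thus $G_\pi$ is closed, and $(*)$ says that the continuous bijection $G/G_\pi\to\widehat B$ is open. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Put $Y=\widehat A/G$. For an orbit $y=G\pi$, Lemma 6 applies to the subquotient $A_y$. It identifies $\widehat{A_y}$ with $G/G_\pi$, and the quotient over the identity coset with the $G_\pi$-algebra $\mathcal K(H_\pi)$. By (P3) and the hypothesis, $A_y$ is good.

Consider the open sets $U\subseteq Y$ for which $A_U$ is good. The empty set is one. Since $Y$ is second countable, the union of a chain of such sets is the union of an increasing sequence of them, and so is again such a set by (P1). By Zorn's lemma there is a maximal one, $U$.

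Suppose that $Z=Y\setminus U$ is nonempty. Having a base of compact open sets passes to open continuous images and to closed subspaces, so $Z$ has such a base. By Lemma 5, applied to $A_Z$, there is therefore a nonempty relatively open set $X\subseteq Z$ which is compact and Hausdorff.

The space $X$ is second countable, hence metrizable, and its compact open subsets form a base of clopen sets. By Lemma 3, $A_X$ is good. The set $U\cup X$ is open in $Y$, and (P2) applied to
$$0\to A_U\to A_{U\cup X}\to A_X\to0$$
shows that $A_{U\cup X}$ is good. This contradicts maximality. So $U=Y$ and $A$ is good. ∎

**Proof of Theorem 1.** Write $N=\bigcup_m N_m$ with the $N_m$ increasing compact open subgroups. The group $N$ is amenable, and $A=C_r^*(N)=C^*(N)$ is the closure of the increasing union of the subalgebras $A_m=C^*(N_m)$.

By Peter–Weyl, each $A_m$ is a $c_0$-direct sum of matrix algebras. Every closed ideal $J$ of $A$ is the closure of $\bigcup_m(J\cap A_m)$, so it is the closed span of its projections. Hence the open sets
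$$\{\pi:\pi(e)\ne0\}=\{\pi:\|\pi(e)\|\ge1\},\qquad e\in A\text{ a projection},$$
form a base of $\widehat A=\widehat N$. They are compact [D, 3.3.7]. By Theorem 2, $A$ is good.

Let $L\le G$ be compact. The set $L\cdot N_m\subseteq N$ is compact, so it lies in some $N_{m'}$. It therefore generates an $L$-invariant compact open subgroup $M_m$ of $N$. Thus $N\rtimes L$ is the increasing union of the compact open subgroups $M_m\rtimes L$, and it satisfies BC for $\mathbb C$ by (P5). Now (P4) finishes the proof. ∎

## 6. Complement: the abstract orbit method

Proposition 2.4 and Theorem 2.3 of [ELN] also allow families of orbits parametrized by finite-dimensional polyhedra. These too can be treated without splitting the assembly map. The argument works for all finite-dimensional parameter spaces, and it does not need the assumption in [ELN] that the map to the parameter space is open.

**Proposition 7.** *Let $G$ be exact, let $X$ be a separable metrizable space of finite covering dimension, and let $\widehat B\to X$ be continuous and invariant. If every fibre is good, then $B$ is good.*

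*Proof.* By the Menger–Nöbeling theorem, $X$ embeds in a cube $[0,1]^d$. The fibres over the added points are zero, so we may assume $X=[0,1]^d$. As in [CEN], projection to one coordinate and induction on $d$ reduce the problem to $d=1$.

Cut a closed interval $I\subseteq[0,1]$ at a point $x$ into closed intervals $I'$ and $I''$. The maps $B_I\to B_{I''}$ and $B_{I'}\to B_x$ have the same kernel. So (P2) gives, for $E=K^{\mathrm{top}}$ and $E=K^{\mathrm{an}}$, Mayer–Vietoris exact sequences
$$E(B_{I'})\oplus E(B_{I''})\xrightarrow{\ \delta\ }E(B_x)\xrightarrow{\ \partial\ }E(B_I)\xrightarrow{\ r\ }E(B_{I'})\oplus E(B_{I''})\xrightarrow{\ \delta\ }E(B_x),$$
intertwined by $\mu$. Here $r$ is restriction, $\delta$ is the difference of the restrictions, and $\partial$ shifts the degree.

*Surjectivity for every $I$.* Let $b\in K^{\mathrm{an}}(B_I)$. Argue as in Lemma 3, with closed interval neighbourhoods in place of clopen ones. This cuts $I$ into finitely many closed intervals, on each of which $b$ lies in the image of $\mu$.

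By induction it suffices to treat two pieces, so suppose $rb=\mu(u)$. Since $B_x$ is good, $\delta u=0$, and so $u=rt$ for some $t$. Then $r(b-\mu t)=0$. Using again that $B_x$ is good, we get $b-\mu t=\partial\mu s$ for some $s$. Hence $b=\mu(t+\partial s)$.

*Injectivity.* Let $t\in K^{\mathrm{top}}(B_I)$ satisfy $\mu t=0$. As before, $t$ vanishes on the pieces of a finite subdivision, and it suffices to treat two pieces. Then $t=\partial s$ for some $s$, and $\partial\mu s=0$. By exactness and the surjectivity just proved, $\mu s=\delta\mu u$ for some $u$. Since $B_x$ is good, $s=\delta u$. Hence $t=\partial\delta u=0$. ∎

**Corollary 8.** *Let $G$ be exact, let $A$ be a $G$-algebra, and let $\widehat A\to X$ be a continuous equivariant map to a $G$-space. Assume the following.*

1. *Each stabilizer $G_x$ is closed, each orbit $Gx$ is locally closed, and $G/G_x\to Gx$ is a homeomorphism.*
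2. *There is an increasing transfinite sequence $(U_\nu)$ of invariant open sets, running from $\emptyset$ to $X$ and taking unions at limit ordinals, such that each $(U_{\nu+1}\setminus U_\nu)/G$ is separable, metrizable and finite-dimensional.*
3. *Each $G_x$ satisfies BC for the subquotient $A_x$ of $A$ over $x$.*

*Then $G$ satisfies BC for $A$.*

*Proof.* By (P3), the subquotient over each orbit is good. By Proposition 7, so is the subquotient over each $U_{\nu+1}\setminus U_\nu$. Now use induction on $\nu$, with (P2) at successor ordinals and (P1) at limit ordinals. Sequences suffice at limit ordinals because $\widehat A$ is second countable. ∎

This contains [ELN, Theorem 2.3]. Condition 1 holds for the smooth $G$-spaces considered there. The quotients in condition 2 are there second countable, locally compact and Hausdorff, and they are assumed to be totally disconnected or finite-dimensional polyhedra.
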